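\documentclass[reqno, a4paper]{amsart}

\usepackage[british]{babel}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[all]{xy}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{corollary}[subsection]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{remark}[subsection]{Remark}
\newtheorem{notation}[subsection]{Notation}

\newcommand{\defn}{\textbf}
\newcommand{\noproof}{\hfill\qed}
\newcommand{\meet}{\wedge}
\newcommand{\join}{\vee}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ab}{\mathsf{Ab}}
\newcommand{\Nil}{\mathsf{Nil}}
\newcommand{\Gp}{\mathsf{Gp}}
\newcommand{\Loop}{\mathsf{Loop}}
\newcommand{\Eq}{\mathrm{Eq}}
\newcommand{\n}{\underline{n}}

\begin{document}

\title[Higher Relative Commutators in Mal'tsev Categories]{Higher Relative Commutators\\ in Mal'tsev Categories}
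\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We define commutators of any number of equivalence relations, relative to a Birkhoff subcategory $\B$ of a finitely cocomplete exact Mal'tsev category. They preserve joins and regular images, and they characterise the $\B$-central extensions of every dimension: an $n$-fold extension is centralised by dividing out a join of commutators, one for each partition of $\{1,\dots,n\}$. For $n=2$ this contains the relative commutator of Everaert and Van~der Linden. For abelianisation it makes the higher Hopf formulae explicit in any semi-abelian variety. We also determine when their commutator is stable under regular images, show that exactness can be weakened but not simply dropped, and prove that no categorical definition of a ternary commutator yields the associator of loops.
\end{abstract}

\maketitle

\section{Introduction}
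This article constructs the missing top of the following diamond of commutator theories.
\[
\xymatrix@!0@C=9em@R=3em{& \fbox{\small ?} \ar@{-}[dl] \ar@{-}[dr] \\
\fbox{\small Everaert \& Van der Linden} \ar@{-}[dr] && \fbox{\small Bulatov; Hartl \& Loiseau} \ar@{-}[dl]\\
& \fbox{\small Huq; Smith}}
\]
The commutators at the bottom are \emph{binary} and \emph{absolute}: they have two arguments and measure abelianness. Going up to the left makes them \emph{relative} to a Birkhoff subcategory, and going up to the right allows \emph{any number of arguments}. We want to do both, while keeping the link with categorical Galois theory.

\subsection{The left hand side}
Let $\B$ be a Birkhoff subcategory of a semi-abelian category $\A$. In~\cite{RCT}, Everaert and Van~der Linden attach to normal subobjects $M$ and $N$ of an object a commutator $[M,N]_{\B}$: it is what has to be divided out of $M\join N$ to centralise the double extension determined by $M$ and $N$. They prove that it characterises the central extensions of Janelidze and Kelly~\cite{JK}, and that it is Huq's commutator when $\B=\Ab\A$. For $\Omega$-groups it is the commutator of~\cite{Ever}. Their final section asks whether the semi-abelian context can be weakened, for which $\B$ the commutator preserves regular images or joins, and whether there is a theory with three or more arguments.

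\subsection{The right hand side}
Bulatov~\cite{Bulatov} introduced an $n$-ary version of Smith's commutator of congruences. For Mal'tsev algebras, its properties were established by Aichinger and Mudrinski~\cite{AM}, and Opr\v{s}al~\cite{Oprsal} described it by means of an algebra of cubes. The ternary case has been considered categorically by Simeu and Van~der Linden~\cite{SVdL}. In a semi-abelian category, cross-effects give the Higgins commutators $[X_1,\dots,X_n]$ of subobjects, due to Hartl and Loiseau~\cite{HL} and, for $n=2$, to Mantovani and Metere~\cite{MM}.

\subsection{Higher central extensions}
Central extensions of all dimensions were defined for semi-abelian categories in~\cite{EGVdL}, where they give a general form of the Hopf formulae of Brown and Ellis~\cite{BE}, and for exact Mal'tsev categories in~\cite{EverMal}. The definition is recursive. Apart from computations for particular categories and reflectors, the descriptions by commutators known to us are these.
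\begin{itemize}
\item For abelianisation and $n=2$, there are descriptions by Smith commutators in exact Mal'tsev categories~\cite{EVdL3} and by Higgins commutators in semi-abelian ones~\cite{HVdL}.
\item For abelianisation and all $n$, Rodelo and Van~der Linden~\cite{RVdL} show that binary Huq commutators suffice in a semi-abelian category with the \emph{Smith is Huq} property, and that they do not suffice for loops.
\item For the Higgins-nilpotent objects of a semi-abelian category and $n=1$, the condition is $[K,A,\dots,A]=0$, by recent work of Gran, Gray and Volpe~\cite{GGV}.
\end{itemize}

\subsection{The question mark}
A Birkhoff subcategory $\B$ of a finitely cocomplete exact Mal'tsev category determines on each object $A$ the kernel pair $V_A$ of the reflection. Given equivalence relations $R_1$, \dots, $R_n$ on $A$, we form their sum $P$ under $A$, intersect $V_P$ with the kernel pairs of the $n$ endomorphisms which collapse one summand, and take the image in $A$. This is the commutator $[R_1,\dots,R_n]_V$. It is symmetric and preserves joins and regular images, whatever $\B$ is.

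Our main result (Theorems~\ref{Theorem-Partitions} and~\ref{Theorem-Central}) is the following. \emph{An $n$-fold extension whose initial arrows have kernel pairs $R_1$, \dots, $R_n$ is centralised by dividing out
\begin{equation}\label{Main}
\bigvee_{\{J_1,\dots,J_r\}}\Bigl[\,\bigwedge_{i\in J_1}R_i,\;\dots,\;\bigwedge_{i\in J_r}R_i\Bigr]_V,
\end{equation}
where the join runs over the partitions of $\{1,\dots,n\}$. In particular, it is $\B$-central if and only if all these commutators are trivial.}

There is no condition on $n$ or on $\B$, and the category need not be pointed or protomodular. No term of~\eqref{Main} can be omitted (Proposition~\ref{Proposition-Sharp}). The commutator of~\cite{RCT} is the case $n=2$, computed on $M\join N$. For abelianisation, the terms with $r\geq 2$ are Bulatov commutators, and in a semi-abelian category we find a join of Higgins commutators with no recourse to \emph{Smith is Huq}.

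\subsection{Structure of the text}
Section~\ref{Section-Preliminaries} contains the one lemma on Mal'tsev categories on which everything rests. In Section~\ref{Section-Definition} we define the commutator and decompose its cubical variant. Section~\ref{Section-Central} makes the connection with Galois theory, also in certain non-exact categories. Section~\ref{Section-Absolute} treats abelian and nilpotent objects, and Section~\ref{Section-Semiabelian} translates the results to normal subobjects. In Section~\ref{Section-Remarks} we return to the three questions of~\cite{RCT}.

\tableofcontents

\section{Preliminaries}\label{Section-Preliminaries}
Throughout, $\A$ is a finitely cocomplete regular Mal'tsev category, and $\n=\{1,\dots,n\}$.

\subsection{Equivalence relations}
Reflexive relations in $\A$ are equivalence relations, and any two equivalence relations on an object permute~\cite{CKP,BB}. The direct image $fT$ of an equivalence relation $T$ along a regular epimorphism $f$ is an equivalence relation, and $T\mapsto fT$ preserves joins. We say that an arbitrary morphism $f$ \defn{maps $T$ into $T'$} when $T\leq f^{-1}T'$. We write $\Eq(f)$ for the kernel pair of $f$, and $\Delta$ and $\nabla$ for the smallest and the largest equivalence relation. As usual in a regular category, we argue with generalised elements; ``there exists'' means after precomposition with a regular epimorphism.

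\begin{lemma}\label{Lemma-Key}
Let $d$ be an idempotent endomorphism of $X$ which maps an equivalence relation $T$ into itself.
\begin{enumerate}
\item If $f\colon X\to Y$ is a regular epimorphism and $fd=d'f$, then
\[
f(T\meet \Eq(d))=fT\meet \Eq(d').
\]
\item If $g\colon X\to X$ commutes with $d$, then
\[
T\meet \Eq(gd)=(T\meet \Eq(d))\join (T\meet \Eq(g)).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
Let $g$ be any morphism with domain $X$, and suppose that $(x,x')\in T$ and $gdx=gdx'$. Then $(x',dx')\in\Eq(d)$ and $(dx',dx)\in T\meet\Eq(g)$. By permutability there is a $z$ with $(x',z)\in T\meet \Eq(g)$ and $(z,dx)\in \Eq(d)$. Thus
\[
(x,z)\in T\meet \Eq(d)\qquad\text{and}\qquad (z,x')\in T\meet \Eq(g).
\]
This proves $\leq$ in (2). For $\geq$ in (1), lift an element of $fT\meet \Eq(d')$ to $(x,x')\in T$ and take $g=f$; then $(x,z)$ is another lifting, and it lies in $T\meet\Eq(d)$. The two remaining inequalities are clear.
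\end{proof}

\subsection{Verbal relations}\label{Subsection-Verbal}
A \defn{verbal relation} $V$ is a choice of an equivalence relation $V_A$ on each object $A$, such that every $f\colon A\to A'$ maps $V_A$ into $V_{A'}$, and $fV_A=V_{A'}$ when $f$ is a regular epimorphism. The relations $V_A$ need not be effective. The simplest example is $V=\nabla$.

Let $\B$ be a \defn{Birkhoff subcategory}: full, replete, reflective, and closed under subobjects and regular quotients. Its unit $\eta$ consists of regular epimorphisms. In each of the following two cases, $\B$ has an \defn{associated} verbal relation $V$, for which $V_A=\Delta$ if and only if $A\in\B$.
\begin{enumerate}
\item[(a)] $\B$ is \defn{strongly Birkhoff}, that is, $V_A=\Eq(\eta_A)$ is a verbal relation. This always holds when $\A$ is exact. Indeed, for a regular epimorphism $f\colon A\to A'$ the relation $fV_A$ is then effective, and its quotient lies in $\B$, being a quotient of the reflection of $A$; so $V_{A'}\leq fV_A$.
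\item[(b)] $\A$ has enough projectives. Put $V_A=p\,\Eq(\eta_P)$ for a regular epimorphism $p\colon P\to A$ with $P$ projective. By lifting morphisms to such covers, we see that this is independent of $p$ and that any $f\colon A\to A'$ maps $V_A$ into $V_{A'}$. If $f$ is a regular epimorphism, then $fp$ is a cover of $A'$, so $fV_A=V_{A'}$. Finally, $V_A=\Delta$ if and only if $p$ factors through $\eta_P$, that is, $A\in\B$. Note that $V_P$ is effective.
\end{enumerate}
Conversely, when $\A$ is exact, any verbal relation $V$ is associated with the Birkhoff subcategory of those $A$ for which $V_A=\Delta$.

\begin{notation}
Given commuting idempotents $d_1$, \dots, $d_n$ on $X$, we put
\[
V(X;d_1,\dots,d_n)=V_X\meet \Eq(d_1)\meet\dots\meet \Eq(d_n).
\]
Any endomorphism which commutes with the $d_i$ maps this relation into itself. A morphism $f\colon X\to Y$ \defn{intertwines} $d$ with $d'$ when $fd=d'f$.
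\end{notation}

Applying Lemma~\ref{Lemma-Key}(1) $n$ times, we obtain

\begin{lemma}\label{Lemma-Transport}
If $f\colon X\to Y$ intertwines commuting idempotents $d_1$, \dots, $d_n$ with commuting idempotents $d'_1$, \dots, $d'_n$, then it maps $V(X;d_1,\dots,d_n)$ into $V(Y;d'_1,\dots,d'_n)$. If $f$ is a regular epimorphism, the latter relation is the direct image of the former.\noproof
\end{lemma}

\subsection{Higher extensions}\label{Subsection-Extensions}
An $n$-cube $F$ in $\A$ is a functor on the poset of subsets of $\n$. It is an \defn{$n$-fold extension} when $F_I\to\lim_{J\supsetneq I}F_J$ is a regular epimorphism for each $I\subsetneq\n$. We use the following facts from~\cite{EGoeVdL}. In any of its directions, an $n$-fold extension is an arrow $F\colon G\to H$ of $(n-1)$-fold extensions; unless stated otherwise we use direction $n$. These arrows are closed under composition, and stable under (vertexwise) pullback along morphisms of $(n-1)$-fold extensions. A square of $(n-1)$-fold extensions is an $(n+1)$-fold extension if and only if its sides and its comparison arrow to the pullback are $n$-fold extensions.

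The \defn{initial relations} of $F$ are the kernel pairs $R_i$ of the arrows $F_{\emptyset}\to F_{\{i\}}$.

\section{Definition and basic properties}\label{Section-Definition}
We fix a verbal relation $V$. Let $(T_s)_{s\in\Sigma}$ be a finite family of equivalence relations on $A$. Its \defn{sum} $P$ is the colimit of the diagonals $A\to T_s$; it contains $A$. Let $c\colon P\to A$ be the split epimorphism induced by the second projections. Let $d_s\colon P\to P$ be the first projection $T_s\to A\to P$ on the summand $T_s$, and the identity on the other summands. The $d_s$ are commuting idempotents. For $\Gamma\subseteq\Sigma$, we write $d_\Gamma$ for the composite of the $d_s$ with $s\in\Gamma$.

\begin{definition}\label{Definition-Commutator}
Let $R_1$, \dots, $R_n$ be equivalence relations on $A$, with sum $P$. Their \defn{commutator relative to $V$} is the equivalence relation
\[
[R_1,\dots,R_n]_V=c\bigl(V(P;d_1,\dots,d_n)\bigr)
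\]
on $A$. For $n=0$ it is $V_A$. When $V=\nabla$ we omit the subscript and speak of the \defn{absolute} commutator.
\end{definition}

For instance, $[R]=R$. The next formula is our main computational tool.

\begin{proposition}\label{Proposition-Covering}
Let $P$ be the sum of $(T_s)_{s\in\Sigma}$, and let $\Sigma_1$, \dots, $\Sigma_n$ be non-empty subsets of $\Sigma$. Then
\[
c\bigl(V(P;d_{\Sigma_1},\dots,d_{\Sigma_n})\bigr)=\bigvee_{\Gamma}\,[\,T_s : s\in\Gamma\,]_V,
\]
where $\Gamma$ runs over the subsets of $\Sigma$ which meet every $\Sigma_i$. Moreover,
\begin{equation}\label{Retraction}
c\bigl(V(P;d_s: s\in\Gamma)\bigr)=[\,T_s: s\in\Gamma\,]_V\qquad\text{for any $\Gamma\subseteq\Sigma$.}
\end{equation}
\end{proposition}
\begin{proof}
Let $P_\Gamma$ be the sum of $(T_s)_{s\in\Gamma}$. Define a split epimorphism $P\to P_\Gamma$ as the identity on $T_s$ for $s\in\Gamma$, and as the \emph{second} projection $T_s\to A\to P_\Gamma$ for $s\notin\Gamma$. It commutes with $c$, and with $d_s$ for $s\in \Gamma$. Hence Lemma~\ref{Lemma-Transport} gives~\eqref{Retraction}.

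By repeated use of Lemma~\ref{Lemma-Key}(2), the relation $V(P;d_{\Sigma_1},\dots,d_{\Sigma_n})$ is the join of the $V(P;d_{s_1},\dots,d_{s_n})$ with $s_i\in\Sigma_i$. It also contains $V(P;d_s:s\in\Gamma)$ whenever $\Gamma$ meets every $\Sigma_i$. Now apply $c$.
\end{proof}

\begin{theorem}\label{Theorem-Properties}
For equivalence relations on an object $A$ and a morphism $f\colon A\to A'$, the following hold:
\begin{enumerate}
\item $[R_1,\dots,R_n]_V$ is symmetric in its arguments;
\item $[R_1,\dots,R_n]_V\leq [R_1,\dots,R_{n-1}]_V\meet R_n$;
\item if $f$ maps each $R_i$ into $R'_i$, then it maps $[R_1,\dots,R_n]_V$ into $[R'_1,\dots,R'_n]_V$; in particular, the commutator is monotone;
\item $f[R_1,\dots,R_n]_V=[fR_1,\dots,fR_n]_V$ when $f$ is a regular epimorphism;
\item $[R\join R',R_2,\dots,R_n]_V=[R,R_2,\dots,R_n]_V\join[R',R_2,\dots,R_n]_V$;
\item both $[[R_1,\dots,R_k]_V,R_{k+1},\dots,R_n]$ and $[[R_1,\dots,R_k],R_{k+1},\dots,R_n]_V$ are contained in $[R_1,\dots,R_n]_V$.
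\end{enumerate}
\end{theorem}
\begin{proof}
Property (1) is clear. For (2), apply~\eqref{Retraction} to $V(P;d_1,\dots,d_{n-1})$ and to $\Eq(d_n)=\nabla(P;d_n)$. In (3) and (4), $f$ induces a morphism between the sums which intertwines the $d_i$ and is compatible with $c$. In (4) it is a regular epimorphism, since it is one on each summand. So Lemma~\ref{Lemma-Transport} applies.

For (5), the image of $R+_AR'\to A\times A$ is the smallest reflexive relation containing $R$ and $R'$, which is $R\join R'$. We thus have a regular epimorphism from the sum of $R$, $R'$, $R_2$, \dots, $R_n$ to the sum of $R\join R'$, $R_2$, \dots, $R_n$. It intertwines $d_Rd_{R'}$ with $d_1$, and the other $d_i$ with their namesakes. By Lemma~\ref{Lemma-Transport} and Proposition~\ref{Proposition-Covering}, the left hand side is the join of the right hand side with $[R,R',R_2,\dots,R_n]_V$, and this last term is redundant by (2).

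For (6), work on $P$. By (1) and (2), both
\[
[V(P;d_1,\dots,d_k),\Eq(d_{k+1}),\dots,\Eq(d_n)]
\]
and
\[
[\nabla(P;d_1,\dots,d_k),\Eq(d_{k+1}),\dots,\Eq(d_n)]_V
\]
lie in $V(P;d_1,\dots,d_n)$. Apply $c$, using (4) and~\eqref{Retraction}.
\end{proof}

Property (4) includes the expected universal property: a regular epimorphism $f$ makes $[fR_1,\dots,fR_n]_V$ trivial if and only if $[R_1,\dots,R_n]_V\leq\Eq(f)$.

\subsection{The cubical commutator}
Let $\square=\square(R_1,\dots,R_n)$ be the subobject of $A^{2^n}$ of all \defn{cubes} $x=(x_I)_{I\subseteq\n}$ such that $(x_I,x_{I\cup\{i\}})\in R_i$ for all $I$ and $i$. For $n=2$ this is the largest double equivalence relation on $R_1$ and $R_2$. It carries commuting idempotents $e_i$, given by $(e_ix)_I=x_{I\setminus\{i\}}$, and a split epimorphism $\tau\colon \square\to A\colon x\mapsto x_{\n}$. We put
\[
L_V(R_1,\dots,R_n)=\tau\bigl(V(\square;e_1,\dots,e_n)\bigr).
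\]
This is the construction of~\cite[Definition~3.4]{RCT}, with $n$ directions and with relations instead of kernels. By Lemma~\ref{Lemma-Transport}, it is functorial in the sense of Theorem~\ref{Theorem-Properties}(3).

For $\emptyset\neq J\subseteq\n$, write $R_J=\bigwedge_{i\in J}R_i$ and define $\phi_J\colon R_J\to\square$ by
\[
\phi_J(a,b)_I=b\quad\text{if $J\subseteq I$,}\qquad \phi_J(a,b)_I=a\quad\text{otherwise.}
\]
The following lemma is modelled on the generation of cube groups by their faces~\cite{HK}.

\begin{lemma}\label{Lemma-Faces}
The morphism $\phi\colon P\to\square$ which the $\phi_J$ induce on the sum $P$ of all $R_J$ is a regular epimorphism.
\end{lemma}
\begin{proof}
Let $C$ be its image, and let $x\in\square$. List the subsets of $\n$ in order of non-decreasing size. We show that for each initial segment $D$ of this list, some $y\in C$ agrees with $x$ on $D$. For $D=\{\emptyset\}$, take a constant cube.

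Suppose that $y$ works for $D$, and let $J$ be the next subset. For $i\in J$, both $y_J$ and $x_J$ are $R_i$-related to $y_{J\setminus\{i\}}=x_{J\setminus\{i\}}$. So $(y_J,x_J)\in R_J$. The constant cube with value $y_J$ agrees with $y$ at $J$. It agrees with $\phi_J(y_J,x_J)$ on $D$, since no member of $D$ contains $J$. Now ``agreeing at $J$'' and ``agreeing on $D$'' are equivalence relations on $C$, so they permute. Hence some $y'\in C$ agrees with $y$ on $D$ and with $\phi_J(y_J,x_J)$ at $J$. This $y'$ works for $D\cup\{J\}$.
\end{proof}

\begin{theorem}\label{Theorem-Partitions}
For any equivalence relations $R_1$, \dots, $R_n$ on an object $A$,
\[
L_V(R_1,\dots,R_n)=\bigvee_{\{J_1,\dots,J_r\}}[R_{J_1},\dots,R_{J_r}]_V,
\]
where the join runs over the partitions of $\n$.
\end{theorem}
\begin{proof}
Let $\Sigma_i$ be the set of all $J$ with $i\in J$. If $i\notin J$ then $e_i\phi_J=\phi_J$, and if $i\in J$ then $e_i\phi_J(a,b)$ is constant with value $a$. So $\phi$ intertwines $d_{\Sigma_i}$ with $e_i$. Also $\tau\phi=c$. By Lemmas~\ref{Lemma-Faces} and~\ref{Lemma-Transport} and Proposition~\ref{Proposition-Covering}, $L_V(R_1,\dots,R_n)$ is the join of the $[R_J:J\in\Gamma]_V$, where $\Gamma$ runs over the covers of $\n$ by non-empty subsets.

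Given such a cover, assign to each $i\in\n$ a member of $\Gamma$ containing it. The non-empty fibres of this assignment form a partition, whose blocks are contained in distinct members of $\Gamma$. Passing from $\Gamma$ to this partition deletes some arguments of the commutator and enlarges the others. By Theorem~\ref{Theorem-Properties}(1)--(3), the commutator can only grow.
\end{proof}

\begin{lemma}\label{Lemma-Split}
We have $L_V(R_1,\dots,R_n)\leq L_V(R_1,\dots,R_{n-1})\meet R_n$. Equality holds when $R_n=\Eq(u)$ for an idempotent $u$ which maps each $R_i$ into itself.
\end{lemma}
\begin{proof}
The inequality follows from Theorems~\ref{Theorem-Partitions} and~\ref{Theorem-Properties}, by removing $n$ from its block in each partition. Given $u$, let $\bar u$ be its vertexwise action on $\square'=\square(R_1,\dots,R_{n-1})$. By Lemma~\ref{Lemma-Key}(1),
\[
L_V(R_1,\dots,R_{n-1})\meet R_n=\tau\bigl(V(\square';e_1,\dots,e_{n-1},\bar u)\bigr).
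\]
Send $x\in\square'$ to the cube $y\in\square$ with $y_I=ux_I$ and $y_{I\cup\{n\}}=x_I$ for $n\notin I$. This morphism commutes with $\tau$ and with $e_1$, \dots, $e_{n-1}$, and it intertwines $\bar u$ with $e_n$. Lemma~\ref{Lemma-Transport} gives the other inequality.
\end{proof}

\section{Higher central extensions}\label{Section-Central}
In this section, $\B$ is a Birkhoff subcategory of $\A$, and we assume:
\begin{enumerate}
\item[(H)] every regular epimorphism of $\A$ is an effective descent morphism, and either $\B$ is strongly Birkhoff or $\A$ has enough projectives.
\end{enumerate}
This holds for every $\B$ when $\A$ is exact. It also holds for every $\B$ in, for instance, the non-exact category of torsion-free groups. Let $V$ be the associated verbal relation. For an $n$-fold extension $F$ with initial relations $R_i$, we write $\square(F)=\square(R_1,\dots,R_n)$ and $L(F)=L_V(R_1,\dots,R_n)$.

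Centrality is defined by induction on $n$, as in~\cite{EGVdL,EverMal}. A $0$-fold extension is central when it lies in $\B$. Suppose that the central $(n-1)$-fold extensions are reflective amongst all $(n-1)$-fold extensions. An $n$-fold extension $F\colon G\to H$ is \defn{trivial} when the naturality square of the unit at $F$ is a vertexwise pullback. It is \defn{central} when its pullback along some $n$-fold extension $H'\to H$ is trivial. Reflectivity will be part of our induction.

\begin{lemma}\label{Lemma-Images}
If $F'\to F$ is an $(n+1)$-fold extension, then $L(F)$ is the direct image of $L(F')$.
\end{lemma}
\begin{proof}
By Lemma~\ref{Lemma-Transport}, it suffices that $\square(F')\to\square(F)$ is a regular epimorphism. This is clear for $n=0$. For $n\geq 1$, write $F\colon G\to H$ and $F'\colon G'\to H'$. Then $\square(F)=\square(G\times_HG)$, and likewise for $F'$. The arrow
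\[
G'\times_{H'}G'\to G'\times_HG\to G\times_HG
\]
is an $n$-fold extension, being a pullback of $G'\to H'\times_HG$ followed by a pullback of $G'\to G$. The claim follows by induction.
\end{proof}

\begin{lemma}\label{Lemma-Cover}
For each $n$-fold extension $F$ there is an $(n+1)$-fold extension $F'\to F$ such that $L(F')$ is effective.
\end{lemma}
\begin{proof}
Suppose that $F'$ is a split epimorphism of $(n-1)$-cubes in each of its directions. Its faces inherit this property, so by Lemma~\ref{Lemma-Split} and induction, $L(F')$ is the meet of $V_{F'_\emptyset}$ and the initial relations of $F'$. It thus suffices to find such an $F'$ with $V_{F'_\emptyset}$ effective.

If $\B$ is strongly Birkhoff, all $V_A$ are effective. Replace $F\colon G\to H$ by its pullback $G\times_HG\to G$ along itself, and repeat this in each of the other directions. Each step is an $(n+1)$-fold extension which creates a splitting in one direction and, by functoriality, keeps the earlier splittings.

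If $\A$ has enough projectives, construct $F'\to F$ by descending induction on $I$, choosing for $F'_I$ a projective cover of the limit which occurs in~\ref{Subsection-Extensions}. Then $V_{F'_\emptyset}$ is effective. View $F'$ as an arrow $G\to H$ in any direction. A section is also constructed by descending induction, since $H_I$ is projective and
\[
G_I\to H_I\times_{\lim_{J\supsetneq I}H_J}\lim_{J\supsetneq I}G_J
\]
is a regular epimorphism.
\end{proof}

\begin{theorem}\label{Theorem-Central}
Assume {\rm (H)}. An $n$-fold extension $F$ with initial relations $R_1$, \dots, $R_n$ is central with respect to $\B$ if and only if
\[
[R_{J_1},\dots,R_{J_r}]_V=\Delta\qquad\text{for every partition $\{J_1,\dots,J_r\}$ of $\n$.}
\]
Any $n$-fold extension $F$ has a reflection into the central ones, obtained by replacing $F_\emptyset$ with the coequaliser of the join of these commutators.
\end{theorem}
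\begin{proof}
By Theorem~\ref{Theorem-Partitions}, the join is $L(F)$. We use induction on $n$. The case $n=0$ follows from~\ref{Subsection-Verbal}. Let $n\geq1$ and $F\colon G\to H$. Given an $n$-fold extension $H'\to H$, we write $F'\colon G'\to H'$ for the pullback of $F$, and $f\colon A'\to C'$ for its component at the initial vertex. By the induction hypothesis, $F'$ is trivial if and only if
\begin{equation}\label{Unit-Square}
\vcenter{\xymatrix@!0@R=3.5em@C=6em{A' \ar[r]^-{q} \ar[d]_-f & A'/L(G') \ar[d]\\
C' \ar[r] & C'/L(H')}}
\end{equation}
is a pullback, because the units are identities at all other vertices.

Suppose that some such $F'$ is trivial. By Lemma~\ref{Lemma-Split},
\[
L(F')\leq L(G')\meet\Eq(f)\leq \Eq(q)\meet\Eq(f)=\Delta.
\]
The pullback square $F'\to F$ is an $(n+1)$-fold extension, so $L(F)=\Delta$ by Lemma~\ref{Lemma-Images}.

Conversely, suppose that $L(F)=\Delta$. By Lemma~\ref{Lemma-Cover}, choose an $n$-fold extension $H'\to G$ with $L(H')$ effective, and pull $F$ back along $H'\to G\to H$. Then $F'$ has a section, with initial component $s$, say. The relation $L(F')$ is contained in $\Eq(f)$, and the projection $A'\to F_\emptyset$ maps it into $L(F)=\Delta$. These two morphisms are jointly monomorphic, so $L(F')=\Delta$. Lemma~\ref{Lemma-Split} with $u=sf$ now gives
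\[
L(G')\meet \Eq(f)=\Delta.
\]
It follows that $(a,a')\mapsto (a,(fa,fa'))$ is a monomorphism $L(G')\to A'\times_{C'}L(H')$. It is also a regular epimorphism. Indeed, if $(fa,b)\in L(H')$, then $(a,sfa)\in\Eq(f)$ and $(sfa,sb)\in L(G')$, so by permutability there is an $a'$ with $(a,a')\in L(G')$ and $fa'=b$.

Thus $L(G')\to L(H')$ is a discrete fibration. As $L(H')$ is effective, this is a descent datum along $C'\to C'/L(H')$. By (H), $f$ is the pullback of some $A''\to C'/L(H')$, in such a way that $L(G')$ is the kernel pair of the regular epimorphism $A'\to A''$. Hence~\eqref{Unit-Square} is a pullback, and $F$ is central.

Finally, let $F$ be arbitrary. Since $L(F)\leq R_i$ for all $i$, we may replace $F_\emptyset$ with $F_\emptyset/L(F)$ to obtain a cube $\bar F$. By~\ref{Subsection-Extensions}, $F\to\bar F$ is an $(n+1)$-fold extension. So $L(\bar F)=\Delta$ by Lemma~\ref{Lemma-Images}, and $\bar F$ is central. Any morphism from $F$ to a central $n$-fold extension maps $L(F)$ into $\Delta$, hence factors uniquely through $\bar F$.
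\end{proof}

\section{The absolute case: abelian and nilpotent objects}\label{Section-Absolute}
We first identify the absolute commutator, and then show that it computes the commutators relative to abelian and to nilpotent objects.

\begin{proposition}\label{Proposition-Smith}
When $\A$ is exact, $[R,S]$ is the Smith--Pedicchio commutator~\cite{Pedicchio}. When $\A$ is a variety, $[R_1,\dots,R_n]$ is the Bulatov commutator.
\end{proposition}
\begin{proof}
Let $R\times_AS$ be the pullback of the first projections. As $\A$ is Mal'tsev, the canonical morphism $R+_AS\to R\times_AS$ is a regular epimorphism; its kernel pair is $\Eq(d_1)\meet\Eq(d_2)$. So $[R,S]=\Delta$ if and only if $c$ factors through $R\times_AS$. Such a factorisation is precisely a partial Mal'tsev operation on $R$ and $S$. By Theorem~\ref{Theorem-Properties}(4), the two commutators therefore have the same universal property.

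In a variety, let $C\leq\square$ be the subalgebra generated by the images of $\phi_{\{1\}}$, \dots,~$\phi_{\{n\}}$. It is a quotient of the sum of the $R_i$. By Lemma~\ref{Lemma-Transport}, $[R_1,\dots,R_n]$ consists of the pairs $(x_{\n},y_{\n})$ where $x$, $y\in C$ agree at all other vertices. By the main result of~\cite{Oprsal}, this set is the Bulatov commutator.
\end{proof}

For $m\geq 2$, put $N^m_A=[\nabla_A,\dots,\nabla_A]$, with $m$ arguments. This is a verbal relation by Theorem~\ref{Theorem-Properties}. When $\A$ is exact, we write $\Nil_{m-1}\A$ for the corresponding Birkhoff subcategory. By Proposition~\ref{Proposition-Smith}, $\Nil_1\A$ is the subcategory $\Ab\A$ of abelian objects.

\begin{theorem}\label{Theorem-Nilpotent}
For $k\geq 1$ we have
\[
[R_1,\dots,R_k]_{N^m}=[R_1,\dots,R_k,\nabla,\dots,\nabla],
\]
with $\max(m-k,0)$ copies of $\nabla$. In particular, the commutator relative to $\Ab\A$ is $[R_1,\nabla]$ for $k=1$, and the absolute commutator for $k\geq2$.
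\end{theorem}
\begin{proof}
Let $P$ be the sum of the $R_i$, with injections $\iota_i$. Let $P'$ be the sum, under $P$, of $m$ copies of $\nabla_P=P\times P$, with its idempotents $d'_j$ and its morphism $c'\colon P'\to P$. Each $d_i$ induces an idempotent $\hat d_i$ on $P'$. These commute with each other and with the $d'_j$, and $c'\hat d_i=d_ic'$. By Lemma~\ref{Lemma-Key}(1),
\[
[R_1,\dots,R_k]_{N^m}=cc'\bigl(\nabla(P';d'_1,\dots,d'_m,\hat d_1,\dots,\hat d_k)\bigr).
\]
Put $R_0=\nabla_A$. Let $Q$ be the sum of the relations $T_{ij}=R_i$, where $0\leq i\leq k$, $0\leq j\leq m$ and $(i,j)\neq(0,0)$. Define $\psi\colon Q\to P'$ as follows. On $T_{i0}$ it is $\iota_i$ followed by $P\to P'$. For $j\geq1$ it sends $T_{ij}$ to the $j$th copy of $P\times P$, by $(a,b)\mapsto(a,b)$ if $i=0$ and by $(a,b)\mapsto (a,\iota_i(a,b))$ if $i\geq1$.

The image of $\psi$ contains $P$. So its inverse image in each copy of $P\times P$ is reflexive, hence an equivalence relation. That relation contains $A\times A$. It also contains all pairs $(d_1\cdots d_kx,x)$, as we may check on each summand of $P$. By transitivity it is all of $P\times P$. Thus $\psi$ is a regular epimorphism.

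For $i\geq1$, $\psi$ intertwines the composite of the $d_{ij}$ in row $i$ with $\hat d_i$. For $j\geq 1$, it intertwines the composite of the $d_{ij}$ in column $j$ with $d'_j$. Moreover, $cc'\psi$ is the morphism $c$ of $Q$. By Lemma~\ref{Lemma-Transport} and Proposition~\ref{Proposition-Covering}, our commutator is the join of the $[T_{ij}:(i,j)\in\Gamma]$, where $\Gamma$ meets the rows $1,\dots,k$ and the columns $1,\dots,m$.

Such a term has at least $m$ arguments, amongst which $R_1$, \dots, $R_k$. By Theorem~\ref{Theorem-Properties}, it lies in $[R_1,\dots,R_k,\nabla,\dots,\nabla]$. Equality is attained when $\Gamma$ consists of the $(i,i)$ with $1\leq i\leq\min(k,m)$, the $(i,0)$ with $m<i\leq k$ and the $(0,j)$ with $k<j\leq m$.
\end{proof}

Together with Theorem~\ref{Theorem-Central}, this says that a double extension is central with respect to $\Ab\A$ if and only if $[R_1,R_2]=\Delta=[R_1\meet R_2,\nabla]$, which is the result of~\cite{EVdL3}. For a three-fold extension, the condition is the triviality of
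\[
[R_1,R_2,R_3],\quad [R_1\meet R_2,R_3],\quad [R_1\meet R_3,R_2],\quad [R_2\meet R_3,R_1],\quad [R_1\meet R_2\meet R_3,\nabla].
\]

\section{The semi-abelian case}\label{Section-Semiabelian}
Now let $\A$ be semi-abelian and $\B$ any Birkhoff subcategory. Normalisation is a lattice isomorphism from equivalence relations to normal subobjects, and it commutes with regular images~\cite{BB}. We write $R_K$ for the relation corresponding to $K$, and $K[f]$ for the kernel of $f$. The normalisation of $V_A$ is the radical $[A]_\B=K[\eta_A]$.

\begin{definition}
Let $X_1$, \dots, $X_n$ be subobjects of $A$, where $n\geq1$. Let $S=X_1+\dots+X_n$, and let $d_i$ be the idempotent on $S$ which kills $X_i$ and fixes the other summands. The \defn{relative Higgins commutator} $[X_1|\cdots|X_n]_\B$ is the image of
\[
[S]_\B\meet K[d_1]\meet\dots\meet K[d_n]
\]
under the canonical morphism $S\to A$.
\end{definition}

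For $n=1$ this is the radical of $X_1$. For $\B=0$ it is the Higgins commutator $[X_1,\dots,X_n]$, and in that case the next lemma is known~\cite{HL,HVdL}. We use the following consequence of protomodularity: if an idempotent $d$ maps a subobject $W$ into itself, then
\begin{equation}\label{Splitting}
W=(W\meet K[d])\join dW.
\end{equation}

\begin{lemma}\label{Lemma-Higgins}
The commutator $[X_1|\cdots|X_n]_\B$ is symmetric, monotone and preserved by regular images. Furthermore, with the same (possibly empty) list of further arguments in each term,
\begin{enumerate}
\item $[X|X|\cdots]_\B\leq [X|\cdots]_\B$;
\item $[X\join X'|\cdots]_\B=[X|\cdots]_\B\join[X'|\cdots]_\B\join[X|X'|\cdots]_\B$.
\end{enumerate}
\end{lemma}
\begin{proof}
The first statement follows from Lemma~\ref{Lemma-Transport}. Let $S=X+X'+\cdots$, let $d$ and $d'$ kill $X$ and $X'$, and let $W$ be the meet of $[S]_\B$, $K[dd']$ and the kernels of the remaining idempotents. Applying Lemma~\ref{Lemma-Transport} to the regular epimorphism $S\to (X\join X')+\cdots$, we see that $W$ has image $[X\join X'|\cdots]_\B$ in $A$. By~\eqref{Splitting},
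\[
W=(W\meet K[d]\meet K[d'])\join d'(W\meet K[d])\join dW.
\]
The first term has image $[X|X'|\cdots]_\B$. The other two have images $[X|\cdots]_\B$ and $[X'|\cdots]_\B$, by Lemma~\ref{Lemma-Transport} applied to the retractions which delete $X'$ and $X$. This proves (2), and (1) is the case $X'=X$.
\end{proof}

\begin{proposition}\label{Proposition-Normalisation}
For normal subobjects $K_1$, \dots, $K_n$ of $A$, the normalisation of $[R_{K_1},\dots,R_{K_n}]_V$ is
\[
[K_1|\cdots|K_n]_\B\join[K_1|\cdots|K_n|A]_\B.
\]
\end{proposition}
\begin{proof}
The relation $R_{K_i}$ is the join of its diagonal and the kernel $K_i$ of its first projection. So there is a regular epimorphism from $S=K_1+\dots+K_n+A$ to the sum of the $R_{K_i}$. It intertwines the $d_i$, and its composite with $c$ is the canonical morphism $S\to A$. By Lemma~\ref{Lemma-Transport}, the normalisation is the image of $W=[S]_\B\meet K[d_1]\meet\dots\meet K[d_n]$. Apply~\eqref{Splitting} to the idempotent which kills $A$, and conclude as in the previous proof.
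\end{proof}

In particular, $\Nil_{m-1}\A$ consists of the objects whose $m$-fold Higgins commutator $[A,\dots,A]$ is zero. Theorems~\ref{Theorem-Central} and~\ref{Theorem-Nilpotent} now take the following form.

\begin{theorem}\label{Theorem-Hopf}
Let $F$ be an $n$-fold extension in a semi-abelian category, where $n\geq1$. Let $A=F_\emptyset$, let $K_i$ be the kernel of $A\to F_{\{i\}}$, and put $K_J=\bigwedge_{i\in J}K_i$. Then $F$ is centralised with respect to $\B$ by dividing out
\[
L_n=\bigvee_{\{J_1,\dots,J_r\}}[K_{J_1}|\cdots|K_{J_r}]_\B\join[K_{J_1}|\cdots|K_{J_r}|A]_\B,
\]
a join over the partitions of $\n$. When $\B=\Nil_{m-1}\A$, a partition contributes the Higgins commutator $[K_{J_1},\dots,K_{J_r},A,\dots,A]$ with $m$ arguments if $r<m$, and $[K_{J_1},\dots,K_{J_r}]\join[K_{J_1},\dots,K_{J_r},A]$ if $r\geq m$.\noproof
\end{theorem}

For $n=1$ and $\B=\Nil_{m-1}\A$, we regain the criterion of~\cite{GGV}. In a semi-abelian variety, if $F$ is an $n$-fold projective presentation of $Z$, the Hopf formula of~\cite{EGVdL} states that $H_{n+1}(Z,\B)\cong([A]_\B\meet K_{\n})/L_n$. Its denominator is now explicit for every subvariety. For abelianisation we obtain
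\[
H_{n+1}(Z,\Ab\A)\cong\frac{[A,A]\meet K_1\meet\dots\meet K_n}{[K_{\n},A]\join\bigvee_{r\geq2}\bigl([K_{J_1},\dots,K_{J_r}]\join[K_{J_1},\dots,K_{J_r},A]\bigr)},
\]
of which the case $n=2$ is in~\cite{HVdL}.

\begin{proposition}\label{Proposition-Sharp}
There is a semi-abelian variety $\A$ such that, for any $n\geq 1$ and any partition $\pi$ of $\n$, some $n$-fold extension has the term of $\pi$ as the only non-trivial term of~\eqref{Main} relative to $\Ab\A$.
\end{proposition}
\begin{proof}
Take vector spaces over a field, with a multilinear operation $\omega_k$ of each arity $k\geq2$. A sum of such algebras decomposes according to which summands occur in a monomial. Hence $[X_1,\dots,X_r]$ is spanned by the values of the monomials in which each $X_j$ supplies at least one argument.

Given $\pi=\{J_1,\dots,J_k\}$, let $A$ have basis $x_0$, \dots, $x_k$, $z$. Put $\omega_{k+1}(x_0,\dots,x_k)=z$, and let all other products of basis vectors be zero. For $i\in J_a$, let $K_i$ be the ideal spanned by $x_a$ and $z$. The $K_i$ are spanned by subsets of one basis, so the quotients of $A$ by their sums form an $n$-fold extension.

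As $x_0$ lies in no $K_i$, the term of a partition $\{J'_1,\dots,J'_r\}$ is $[K_{J'_1},\dots,K_{J'_r},A]$. It is non-zero if and only if there are distinct indices $a_1$, \dots, $a_r\geq 1$ with $x_{a_j}\in K_{J'_j}$, that is, with $J'_j\subseteq J_{a_j}$. This happens only for $\pi$ itself.
\end{proof}

Finally, we recover the commutator of~\cite{RCT}. The next formula extends Everaert's description by generators~\cite{Ever} from $\Omega$-groups to all semi-abelian categories.

\begin{corollary}\label{Corollary-Binary}
For normal subobjects $M$ and $N$ of an object,
\[
[M,N]_\B=[M\meet N]_\B\join[M|N]_\B.
\]
\end{corollary}
\begin{proof}
By definition, $[M,N]_\B$ is the normalisation of $L_V(R_M,R_N)$, computed on $A=M\join N$. By Theorem~\ref{Theorem-Partitions} and Proposition~\ref{Proposition-Normalisation}, it equals
\[
[M\meet N]_\B\join[M\meet N|A]_\B\join[M|N]_\B\join[M|N|A]_\B.
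\]
Expand $A=M\join N$ in the second and fourth terms by Lemma~\ref{Lemma-Higgins}(2). All resulting terms lie in $[M|N]_\B$, by monotonicity and Lemma~\ref{Lemma-Higgins}(1).
\end{proof}

\section{Further remarks}\label{Section-Remarks}

\subsection{Regular images and joins}
The commutators $[R_1,\dots,R_n]_V$ always preserve regular images and joins. It is the meet in Corollary~\ref{Corollary-Binary} which may prevent $[M,N]_\B$ from doing so. For $\Omega$-groups, the criterion for images below is Everaert's~\cite{Ever}.

\begin{theorem}\label{Theorem-Stability}
For a Birkhoff subcategory $\B$ of a semi-abelian category, the following are equivalent:
\begin{enumerate}
\item $p[M,N]_\B=[pM,pN]_\B$ for all regular epimorphisms $p$ and normal subobjects $M$, $N$ of the domain of $p$;
\item $[A]_\B=[A|A]_\B$ for every object $A$;
\item $[M,N]_\B=[M|N]_\B$ for all normal subobjects $M$, $N$ of any object.
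\end{enumerate}
The commutator $[-,-]_\B$ preserves binary joins if and only if these conditions hold and $[M|N|N']_\B\leq[M|N]_\B\join[M|N']_\B$ for all normal subobjects $M$, $N$, $N'$ of any object.
\end{theorem}
\begin{proof}
If (2) holds, then $[M\meet N]_\B=[M\meet N|M\meet N]_\B\leq[M|N]_\B$, so (3) follows from Corollary~\ref{Corollary-Binary}. By Lemma~\ref{Lemma-Higgins}, (3) implies (1).

Assume (1). In $S=A+A$ take $M=K[d_1]$ and $N=K[d_2]$, and let $p\colon S\to A$ be the codiagonal. Then $pM=pN=A$, and $[M,N]_\B\leq[S]_\B\meet M\meet N$ by Lemma~\ref{Lemma-Split}. Therefore
\[
[A]_\B=[A,A]_\B=p[M,N]_\B\leq[A|A]_\B\leq[A]_\B.
\]

Next, suppose that joins are preserved, and let $p$ be a regular epimorphism with kernel $K$. By~\cite[Theorem~3.9(7)]{RCT}, $[pM,pN]_\B=p[M\join K,N\join K]_\B$. Expanding the joins gives $[M,N]_\B$ and three terms contained in $K$. So (1) holds. Finally, given (3), Lemma~\ref{Lemma-Higgins}(2) shows that preservation of joins is equivalent to the stated inequality.
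\end{proof}

\subsection{How much exactness is needed}
The context proposed in~\cite{RCT} is that of finitely cocomplete pointed regular Mal'tsev categories in which regular epimorphisms are effective for descent. Theorem~\ref{Theorem-Central} applies there as soon as $\B$ is strongly Birkhoff or there are enough projectives. Some such condition is unavoidable: in the following example, no commutator can both characterise central extensions and have the universal property of~\cite[Theorem~3.9(8)]{RCT}.

\begin{proposition}\label{Proposition-Nonexact}
There are a finitely cocomplete homological category $\A$ in which all regular epimorphisms are effective descent morphisms, a Birkhoff subcategory $\B$, and an extension $f\colon X\to Y$, such that there is no smallest normal subobject $J\leq K[f]$ of $X$ for which $X/J\to Y$ is $\B$-central.
\end{proposition}
\begin{proof}
Let $\mathcal W$ be the two-sorted semi-abelian variety of pairs $(U,M)$, where $U$ is a $\Z[t]$-module and $M$ an abelian group, equipped with a biadditive map $\mu\colon U\times M\to M$. Let $\A$ be the category of sequences $(U_i,M_i)_{i\geq1}$ in $\mathcal W$ such that all $U_i$ are torsion-free abelian groups and $t$ acts as $2$ on all but finitely many $U_i$.

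In the category of all sequences, $\A$ is closed under subobjects and finite products. It is closed under finite sums, because $(U,M)\mapsto U$ is a left adjoint. Coequalisers in $\A$ are obtained by further dividing out the normal subobject generated by the torsion of the $U_i$. So $\A$ is finitely cocomplete and homological, and its regular epimorphisms are the surjections.

A descent datum along a surjection $E\to B$ in $\A$ comes from a morphism $Z\to B$ of sequences with $E\times_BZ$ in $\A$. Its kernel and its image lie in $\A$, so the $U$-parts of $Z$ are torsion-free. As $Z$ is a quotient of $E\times_BZ$, it lies in $\A$. Thus descent is effective.

Let $\B$ be the Birkhoff subcategory defined by $tU_i=0$ for all $i$. Let each component of $f$ be the projection $(\Z,\Z/2)\to(\Z,0)$, where $t$ acts as $2$ and $\mu(u,a)=ua$. Let $J_k$ have components $(0,\Z/2)$ for $i>k$, and zero otherwise.

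The extension $X/J_k\to Y$ is central. Indeed, pull it back along the surjection which is $(\Z[t],0)\to(\Z,0)$, $t\mapsto 2$, for $i\leq k$, and the identity for $i>k$. For $i>k$ we get an isomorphism. For $i\leq k$ we get $(\Z[t],\Z/2)\to(\Z[t],0)$, with $\mu(u,a)=u(2)a=u(0)a$. This is the pullback of its reflection $(\Z[t]/(t),\Z/2)\to(\Z[t]/(t),0)$.

But $f$ is not central. Given any surjection $E\to Y$ in $\A$, choose a component $(U,M)$ of $E$ in which $t$ acts as $2$. The corresponding component of $E\times_YX$ is $(U,M\times\Z/2)$. The unit of the reflection kills $2U$, hence $U$. So it kills $(0,1)=\mu(u,(0,1))$, where $u\in U$ is a lifting of $1\in\Z$. This non-zero element is also killed by the projection to $E$, so that projection is not a trivial extension.

Since the $J_k$ have zero intersection, there is no smallest $J$.
\end{proof}

We do not know a necessary and sufficient replacement for (H). Nor do our methods reach unital categories which are not Mal'tsev, since they depend on permutability.

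\subsection{The associator of loops}
For normal subloops $L$, $M$, $N$ of a loop, the \defn{associator} is the normal subloop of $L\join M\join N$ generated by the elements $((xy)z)/(x(yz))$, where some permutation of $(x,y,z)$ lies in $L\times M\times N$~\cite{EVdL4}. It is contained in $[L|M|N]_{\Gp}$, because the corresponding elements of $L+M+N$ vanish in any group and whenever one summand is killed. In~\cite{RCT} it is hoped that a ternary commutator relative to $\Gp$ would \emph{equal} the associator. This is impossible for any definition which is invariant under isomorphisms of pairs $(\A,\B)$, as the following shows.

\begin{proposition}\label{Proposition-Loops}
There is an automorphism $\Phi$ of the category $\Loop$, which fixes all groups and all underlying sets and maps, and a loop $A$ of order $16$ with three normal subloops whose associator is trivial in $A$ but not in $\Phi A$.
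\end{proposition}
\begin{proof}
Give $\Phi A$ the multiplication $x\circ y=x/(y\backslash 1)$. Since $y\mapsto y\backslash1$ is a bijection, with inverse $y\mapsto 1/y$, this is a loop with the same unit. Its right division sends $(x,y)$ to $x(y\backslash 1)$, and the right inverse of $y$ is $1/y$. Hence $\Phi\Phi A=A$. Homomorphisms preserve $\circ$, and in a group $x\circ y=xy$. So $\Phi$ is an automorphism as required.

Let $G=(\Z/2)^3$, with basis $g_1$, $g_2$, $g_3$. Let $\gamma\colon G\times G\to\Z/2$ take the value $1$ only at $(g_1+g_2+g_3,g_3)$. Let $A=G\times\Z/2$, with
\[
(g,s)(h,t)=(g+h,\,s+t+\gamma(g,h)).
\]
The projection $A\to G$ is a homomorphism, so the $M_i=\{0,g_i\}\times\Z/2$ are normal subloops. Multiplying three elements, one from each $M_i$, in any order and with either bracketing, involves $\gamma$ only at pairs with disjoint supports. There $\gamma$ vanishes, so the associator is trivial.

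As $\gamma(h,h)=0$, every $y\in A$ satisfies $y\backslash 1=y$. Thus
\[
(g,s)\circ(h,t)=(g+h,\,s+t+\gamma(g+h,h)).
\]
For $x_i=(g_i,0)$ we find $(x_1\circ x_2)\circ x_3=(g_1+g_2+g_3,1)$, while $x_1\circ(x_2\circ x_3)=(g_1+g_2+g_3,0)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AM} E.~Aichinger and N.~Mudrinski, \emph{Some applications of higher commutators in Mal'cev algebras}, Algebra Universalis \textbf{63} (2010), 367--403.

\bibitem{BB} F.~Borceux and D.~Bourn, \emph{Mal'cev, protomodular, homological and semi-abelian categories}, Math. Appl., vol.~566, Kluwer, 2004.

\bibitem{BE} R.~Brown and G.~J. Ellis, \emph{Hopf formulae for the higher homology of a group}, Bull. London Math. Soc. \textbf{20} (1988), 124--128.

\bibitem{Bulatov} A.~Bulatov, \emph{On the number of finite Mal'tsev algebras}, Contributions to General Algebra \textbf{13} (2001), 41--54.

\bibitem{CKP} A.~Carboni, G.~M. Kelly and M.~C. Pedicchio, \emph{Some remarks on Maltsev and Goursat categories}, Appl. Categ. Structures \textbf{1} (1993), 385--421.

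\bibitem{Ever} T.~Everaert, \emph{Relative commutator theory in varieties of $\Omega$-groups}, J. Pure Appl. Algebra \textbf{210} (2007), 1--10.

\bibitem{EverMal} T.~Everaert, \emph{Higher central extensions in Mal'tsev categories}, Appl. Categ. Structures \textbf{22} (2014), 961--979.

\bibitem{EGoeVdL} T.~Everaert, J.~Goedecke and T.~Van~der Linden, \emph{Resolutions, higher extensions and the relative Mal'tsev axiom}, J. Algebra \textbf{371} (2012), 132--155.

\bibitem{EGVdL} T.~Everaert, M.~Gran and T.~Van~der Linden, \emph{Higher Hopf formulae for homology via Galois Theory}, Adv. Math. \textbf{217} (2008), 2231--2267.

\bibitem{EVdL3} T.~Everaert and T.~Van~der Linden, \emph{A note on double central extensions in exact Maltsev categories}, Cah. Topol. G\'eom. Diff\'er. Cat\'eg. \textbf{51} (2010), 143--153.

\bibitem{EVdL4} T.~Everaert and T.~Van~der Linden, \emph{Galois theory and commutators}, Algebra Universalis \textbf{65} (2011), 161--177.

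\bibitem{RCT} T.~Everaert and T.~Van~der Linden, \emph{Relative commutator theory in semi-abelian categories}, J. Pure Appl. Algebra \textbf{216} (2012), 1791--1806; arXiv:1108.3909.

\bibitem{GGV} M.~Gran, J.~R.~A. Gray and V.~Volpe, \emph{A characterization of central extensions relative to $n$-nilpotent objects}, arXiv:2610.17389, 2026.

\bibitem{HL} M.~Hartl and B.~Loiseau, \emph{On actions and strict actions in homological categories}, Theory Appl. Categ. \textbf{27} (2013), 347--392.

\bibitem{HVdL} M.~Hartl and T.~Van~der Linden, \emph{The ternary commutator obstruction for internal crossed modules}, Adv. Math. \textbf{232} (2013), 571--607.

\bibitem{HK} B.~Host and B.~Kra, \emph{Parallelepipeds, nilpotent groups and Gowers norms}, Bull. Soc. Math. France \textbf{136} (2008), 405--437.

\bibitem{JK} G.~Janelidze and G.~M. Kelly, \emph{Galois theory and a general notion of central extension}, J. Pure Appl. Algebra \textbf{97} (1994), 135--161.

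\bibitem{MM} S.~Mantovani and G.~Metere, \emph{Normalities and commutators}, J. Algebra \textbf{324} (2010), 2568--2588.

\bibitem{Oprsal} J.~Opr\v{s}al, \emph{A relational description of higher commutators in Mal'cev varieties}, Algebra Universalis \textbf{76} (2016), 367--383.

\bibitem{Pedicchio} M.~C. Pedicchio, \emph{A categorical approach to commutator theory}, J. Algebra \textbf{177} (1995), 647--657.

\bibitem{RVdL} D.~Rodelo and T.~Van~der Linden, \emph{Higher central extensions via commutators}, Theory Appl. Categ. \textbf{27} (2012), 189--209.

\bibitem{SVdL} C.~S. Simeu and T.~Van~der Linden, \emph{On the ternary commutator, I: Exact Mal'tsev categories}, manuscript.

\end{thebibliography}

\end{document}
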